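\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Matroid Horn Functions from a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid Horn functions encode a matroid by the rules stating that each element of a circuit is implied by the others. B\'erczi, Boros and Makino characterized their canonical representations by minimal keys, by maximal true sets and by the family of all true sets, using the theory of rank, closure and flats.

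We give a short proof of this theorem from the definitions. The circuit elimination axiom is applied once, to show that every key contains a base. The same argument yields the characterizations by the complete CNF and by the implicate-dual, with no appeal to matroid duality. A three-variable example shows that the characterization by the implicate-dual requires the function to be hypergraph Horn.
\end{abstract}

%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}
%%%%%%%%%%%%%%%%

A hypergraph defines a Horn function if every vertex of a hyperedge is taken to be a consequence of the remaining ones. B\'erczi, Boros and Makino developed the theory of these functions in~\cite{hypergraph_horn}, and in~\cite{matroid_horn} they studied the case where the hyperedges are the circuits of a matroid. Their first main result~\cite[Theorem~5]{matroid_horn} recognizes this case from the keys or from the true sets of the function. Their second~\cite[Theorem~6]{matroid_horn} concerns the prime implicates and the implicate-dual. Throughout, we refer to the arXiv version of~\cite{matroid_horn}.

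The proofs in~\cite{matroid_horn}, which are the only earlier ones we know of, translate the problem into matroid theory. The Horn closure is identified with the closure defined by the rank function. The descriptions of bases, hyperplanes and flats and the orthogonality of circuits and cocircuits are then quoted from the literature (Lemmas~7, 8 and~10 there). The second theorem uses, in addition, two six-way equivalences (Lemmas~9 and~11) and the existence of the dual matroid.

Here we show that the translation, and the theory behind it, can be dispensed with. In any hypergraph, every maximal independent set is trivially a key. Under circuit elimination, we prove conversely that every key contains an independent set of \emph{maximum cardinality}. This stronger conclusion is the easier one to prove, because exchanging one element for another visibly preserves cardinality. We therefore never need the augmentation axiom, the equal size of bases, or a rank function. One separation lemma then closes a single cycle of implications, and reading that lemma in the complement gives the duality. No result on matroids or on hypergraph Horn functions is quoted.

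Several ingredients have earlier sources. Exchanging along a circuit after an extremal choice is the classical way to derive the independence axioms from the circuit axioms~\cite[Section~1.1]{oxley}. For matroids, the conclusion of our separation lemma is Minty's painting property~\cite{minty}. Its proof extends a base minus an element to a hyperplane, as is done in~\cite[Lemma~10]{matroid_horn}. The two-step derivation that recovers circuit elimination from the prime implicates is taken from~\cite{matroid_horn}, and the relation between keys and maximal true sets is standard in database theory~\cite{demetrovics_thi}. A related characterization of matroids, comparing independent and spanning sets, is due to Vaderlind~\cite{vaderlind}; see also~\cite{baker}. Our contribution is the direct argument for keys and the resulting short route through the equivalences.
\medskip

Section~\ref{sec:preliminaries} fixes the terminology. Both theorems are stated and proved in Section~\ref{sec:matroid}, and Section~\ref{sec:conclusions} contains closing remarks.

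%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:preliminaries}
%%%%%%%%%%%%%%%%

\paragraph{Basic notation.}
All sets are subsets of a finite set $V$. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. The words \emph{maximal} and \emph{minimal} refer to inclusion.

\paragraph{Hypergraphs.}
A hypergraph $\cH\subseteq 2^V$ is \emph{Sperner} if it is an antichain. We write $\cH^c$ for the family of complements of its members, and $\cH^d$ for the family of minimal sets meeting all of its members. Thus $\cH^{dc}$ consists of the maximal sets containing no member of $\cH$. The family $\cH^\cap$ consists of all intersections of members of $\cH$, including the empty intersection $V$. We call $\cH$ \emph{nontrivial} if $\emptyset\notin\cH$; no other degenerate case has to be excluded.

\paragraph{Hypergraph Horn functions.}
For $f\colon 2^V\to\{0,1\}$, let $\cT(f)=f^{-1}(1)$ be the family of \emph{true sets}. An \emph{implicate} of $f$ is a clause satisfied by all true sets, and it is \emph{prime} if no proper subclause is an implicate. The conjunction of the prime implicates represents $f$ and is called its \emph{complete CNF}. For $v\notin X$, the clause $X\to v$ is violated exactly by the sets that contain $X$ and miss $v$.

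We call $f$ \emph{definite Horn} if $\cT(f)$ contains $V$ and is closed under intersection. All prime implicates of such a function have the form $X\to v$, so this agrees with the usual definition~\cite{mckinsey}. Indeed, if $X$ is the set of negated variables of an implicate, then one of its positive variables $v$ lies in the least true set containing $X$, and $X\to v$ is already an implicate.

A \emph{key} of a definite Horn function $h$ is a set contained in no true set other than $V$. The minimal keys form $\cK(h)$, and the maximal true sets other than $V$ form $\cM(h)$. In other words, $\cM(h)$ is the family of maximal non-keys.

The \emph{circular CNF} $\Phi_\cH$ is the conjunction of the clauses $(H-v)\to v$ for $v\in H\in\cH$. A function represented by such a CNF is \emph{hypergraph Horn}. A set $J$ is an \emph{implicate set} of $f$ if $(J-v)\to v$ is an implicate for each $v\in J$, and these sets form $\cI(f)$. Spelled out, the two definitions say that
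\begin{equation}\label{eq:defs}
\begin{aligned}
T\in\cT(\Phi_\cH)&\iff |H\setminus T|\neq 1\ \text{ for all } H\in\cH,\\
J\in\cI(f)&\iff |J\setminus T|\neq 1\ \text{ for all } T\in\cT(f).
\end{aligned}
\end{equation}
The \emph{implicate-dual} $f^i$ is given by $\cT(f^i)=\cI(f)^c$. It is definite Horn, because $\cI(f)$ contains $\emptyset$ and is closed under union.

\paragraph{Matroids.}
Let $\cC$ be an arbitrary nontrivial Sperner hypergraph. We call its members \emph{circuits}, and we call a set \emph{independent} if it contains no circuit. The \emph{bases} are the maximal independent sets, and the \emph{hyperplanes} are the maximal sets containing no base. These two families are $\cC^{dc}$ and $\cC^{dcdc}$, respectively. The names presuppose no matroid structure. By definition, $\cC$ is the circuit family of a \emph{matroid} if it satisfies the elimination axiom:
\begin{enumerate}[label=(C3)]
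\item For distinct $C_1,C_2\in\cC$ and $v\in C_1\cap C_2$, the set $(C_1\cup C_2)-v$ contains a circuit.
\end{enumerate}
In that case the function represented by $\Phi_\cC$ is called \emph{matroid Horn}.

%%%%%%%%%%%%%%%%
\section{Matroid Horn Functions}
\label{sec:matroid}
%%%%%%%%%%%%%%%%

The equivalence of (i)--(iv) below is \cite[Theorem~5]{matroid_horn}. We add (v), which is implicit in the proof of \cite[Theorem~6]{matroid_horn}, since our cycle of implications passes through it.

\begin{theorem}\label{thm:canonical}
For a nontrivial Sperner hypergraph $\cC\subseteq 2^V$ and $h=\Phi_\cC$, the following conditions are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
\item $\cC$ satisfies {\rm (C3)}.
\item $\cK(h)=\cC^{dc}$.
\item $\cM(h)=\cC^{dcdc}$.
\item $\cT(h)=(\cC^{dcdc})^\cap$.
\item $\Phi_\cC$ is the complete CNF of $h$.
\end{enumerate}
\end{theorem}

The second theorem does not refer to a given representation.

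\begin{theorem}\label{thm:complete}
Consider the following properties of a definite Horn function $h$.
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
\item $h$ is matroid Horn.
\item $h$ has a circular complete CNF.
\item $h^i$ is matroid Horn.
\item $h^i$ has a circular complete CNF.
\end{enumerate}
Then {\rm (i)}$\iff${\rm (ii)}$\implies${\rm (iii)}$\iff${\rm (iv)}. If $h$ is hypergraph Horn, all four are equivalent.
\end{theorem}

In \cite[Theorem~6]{matroid_horn}, the four properties are asserted to be equivalent for every definite Horn function. Example~\ref{ex:counter} shows that (iii) does not imply (i) in that generality. Our extra hypothesis is the weakest possible, as it is itself a consequence of (i).

We prepare the proofs with three lemmas. In each of them, $\cC$ is a nontrivial Sperner hypergraph, and true sets, keys and implicates are those of $h=\Phi_\cC$.

\begin{lemma}\label{lem:span}
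If $I$ is a maximal independent subset of $X$, then every true set containing $I$ contains $X$. In particular, every base is a key.
\end{lemma}
\begin{proof}
For $x\in X\setminus I$, the set $I+x$ contains a circuit $C$, and $C\setminus I=\{x\}$ since $I$ is independent. Hence $I\to x$ is an implicate.
\end{proof}

The next lemma is the only place where (C3) is applied.

\begin{lemma}\label{lem:key}
If $\cC$ satisfies {\rm (C3)}, then every key contains a base.
\end{lemma}
\begin{proof}
Call an independent set \emph{largest} if it has maximum cardinality among all independent sets. Such a set is a base. Let $K$ contain no base, and extend $K$ to a maximal set $T$ containing no largest set. As $T\neq V$, it suffices to show that $T$ is true.

Suppose that $C\setminus T=\{v\}$ for a circuit $C$. By the choice of $T$, the set $T+v$ contains largest sets, and all of them contain $v$. Among them choose $B$ with $|B\cap C|$ maximum, and pick $w\in C\setminus B$. Then $B+w$ contains a circuit $D$. It contains no other, since two such circuits would both contain $w$, and (C3) would give a circuit in $B$.

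Consequently, for every $z\in D$, the set $B+w-z$ is a largest set within $T+v$. It must contain $v$, so $z\neq v$. It cannot meet $C$ in more elements than $B$ does, so $z\in C$. Thus $D\subseteq C-v$, contradicting the Sperner property.
\end{proof}

The last lemma separates an element from a set by a hyperplane, unless a single circuit prevents this.

\begin{lemma}\label{lem:sep}
Suppose that all hyperplanes are true sets. For $X\subseteq V$ and $v\in V\setminus X$, the following conditions are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]\itemsep0em
\item $C\setminus X=\{v\}$ for some circuit $C$.
\item $X\to v$ is an implicate.
\item Every hyperplane containing $X$ contains $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implications (a)$\implies$(b)$\implies$(c) are immediate. Assume that (a) fails, and let $I$ be a maximal independent subset of $X$. Then $I+v$ is independent, so it lies in a base $B$. The set $B-v$ contains no base, so it lies in a hyperplane $H$, and $v\notin H$ because $B\not\subseteq H$. As $H$ is true and contains $I$, Lemma~\ref{lem:span} gives $X\subseteq H$. Hence (c) fails.
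\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:canonical}}]
We go through the conditions in cyclic order.

\step{(i)$\implies$(ii)} By Lemmas~\ref{lem:span} and~\ref{lem:key}, the keys are exactly the sets containing a base.

\step{(ii)$\implies$(iii)} By (ii), the maximal non-keys are the maximal sets containing no base.

\step{(iii)$\implies$(iv)} The hyperplanes are true, and hence so are their intersections. Conversely, if $T$ is true and $v\notin T$, then $T\to v$ is not an implicate. By Lemma~\ref{lem:sep}, some hyperplane contains $T$ and misses $v$. So $T$ is the intersection of the hyperplanes containing it.

\step{(iv)$\implies$(v)} The hyperplanes are true, so by Lemma~\ref{lem:sep} the clause $X\to v$ is an implicate exactly when $X\supseteq C-v$ for some circuit $C\ni v$. Since $\cC$ is Sperner, the minimal such $X$ are precisely these sets $C-v$.

\step{(v)$\implies$(i)} Let $C_1,C_2$ be distinct circuits and $v\in C_1\cap C_2$. Pick $u\in C_2\setminus C_1$ and put $X=(C_1\cup C_2)\setminus\{u,v\}$. A true set containing $X$ contains $v$ because of $C_1$, and then $u$ because of $C_2$. Hence there is a prime implicate $X'\to u$ with $X'\subseteq X$. By (v), the set $X'+u\subseteq(C_1\cup C_2)-v$ is a circuit.
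\end{proof}

The second theorem requires no further lemma.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:complete}}]
We first establish the two equivalences and then link them.

\step{(i)$\iff$(ii) and (iii)$\iff$(iv)} If a complete CNF has the form $\Phi_\cC$, we may assume that $\emptyset\notin\cC$, since $\emptyset$ contributes no clause. Then $\cC$ is Sperner, for $v\in C_1\subsetneq C_2$ would make $(C_2-v)\to v$ non-prime. Both equivalences thus follow from (i)$\iff$(v) of Theorem~\ref{thm:canonical}, applied to $h$ and to $h^i$.

\step{(i)$\implies$(iv)} Let $h=\Phi_\cC$ for the circuit family $\cC$ of a matroid. By Theorem~\ref{thm:canonical}, Lemma~\ref{lem:sep} applies. Partition $V$ into $X$, $Y$ and $\{v\}$. The clause $Y\to v$ is violated by a true set $V\setminus J$ of $h^i$ exactly when $J\setminus X=\{v\}$. The existence of such a $J\in\cI(h)$ follows from condition (a) of the lemma, since circuits are implicate sets, and it implies (b). It is therefore equivalent to (c).

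Hence $Y\to v$ is an implicate of $h^i$ exactly when some hyperplane contains $X$ and misses $v$. Taking complements, this says that $v\in D\subseteq Y+v$ for some $D\in\cC^{dcd}$. Since $\cC^{dcd}$ is Sperner, the minimal such $Y$ are precisely the sets $D-v$ with $v\in D\in\cC^{dcd}$. So the complete CNF of $h^i$ is $\Phi_{\cC^{dcd}}$.

\step{(iii)$\implies$(i) for $h=\Phi_\cH$.} The implication (i)$\implies$(iii), applied to $h^i$, shows that $h^{ii}$ is matroid Horn. It remains to see that $h^{ii}=h$. This identity is from~\cite{hypergraph_horn}, and it can be checked as follows. For a hypergraph $\cG$, let
\[
\cG^\perp=\{S\subseteq V\mid |S\cap G|\neq 1\text{ for all }G\in\cG\}
\]
be its family of stopping sets (see, e.g.,~\cite{zhu}). The operation $\perp$ reverses inclusions and satisfies $\cG\subseteq\cG^{\perp\perp}$, whence $\cG^{\perp\perp\perp}=\cG^\perp$. By~\eqref{eq:defs}, we have $\cT(h)^c=\cH^\perp$, and $\cT(f^i)^c=(\cT(f)^c)^\perp$ for every $f$. Therefore $\cT(h^{ii})^c=\cH^{\perp\perp\perp}=\cH^\perp=\cT(h)^c$.
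\end{proof}

The last implication fails for general definite Horn functions.

\begin{ex}\label{ex:counter}
Let $V=\{1,2,3\}$ and $h=(\{1,2\}\to 3)\wedge(\{3\}\to 1)\wedge(\{3\}\to 2)$. The true sets are $\emptyset$, $\{1\}$, $\{2\}$ and $V$. By~\eqref{eq:defs}, we get $\cI(h)=\{\emptyset,V\}$, and so $\cT(h^i)=\{\emptyset,V\}$. Thus $h^i=\Phi_\cC$, where $\cC$ consists of the three two-element sets. This family satisfies (C3), so $h^i$ is matroid Horn. On the other hand, $\{3\}\to 1$ is a prime implicate of $h$, while $\{1\}\to 3$ is not an implicate. The complete CNF of $h$ is therefore not circular, and $h$ is not matroid Horn.
\end{ex}

%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusions}
%%%%%%%%%%%%%%%%

The characterizations of matroid Horn functions follow from one exchange argument and one separation argument. Facts that served as input in~\cite{matroid_horn} now come out as consequences: closed sets are intersections of hyperplanes, forward chaining with $\Phi_\cC$ stops after one round, and $\cC^{dcd}$ is again the circuit family of a matroid.

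Our arguments use the whole family of circuits, which may be much larger than a CNF of the function. They do not address the following algorithmic question from~\cite{matroid_horn}.

\begin{qu}
How hard is it to decide whether a given definite Horn CNF represents a matroid Horn function?
\end{qu}

\end{document}
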